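\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Orthogonal Unitary Bases, Entry by Entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Crann, Kribs and Pereira that a finite dimensional von Neumann algebra has a basis of unitaries which is orthonormal for its standard trace. One numbers the entries of a direct sum of Fourier matrices and multiplies entry $\ell$ by $z^\ell$, where $z$ is a root of unity. A single trace identity shows that no other state admits such a basis. We also give a direct proof of the application to finite-index regular inclusions of $II_1$-factors.
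\end{abstract}

\maketitle

\section{Introduction}

The characters of a cyclic group form an orthogonal basis of unitaries for $\C^n$. The Weyl unitaries do the same for $M_n(\C)$, where such bases describe teleportation and dense coding schemes \cite{Wer}. Crann, Kribs and Pereira \cite{CKP} found such a basis in every finite dimensional von Neumann algebra with its standard trace, and showed that no other normalized matrix trace admits one. They used it to prove a conjecture of Bakshi and Gupta \cite[Conjecture 3.20]{BG2} on regular subfactors.

The basis in \cite{CKP} consists of products $U^kV^k$, with $U$ diagonal and $V$ block circulant. Its construction uses the spectral theory of circulants. Orthogonality is proved by using their constant diagonals to factor the trace of each block, and then telescoping a sum of products of geometric series. Bakshi and Bhat \cite{BB} extended this method, through quasi-circulant matrices, to bases over abelian subalgebras. In this note we give a proof that needs none of these steps. We fix one unitary whose entries have constant modulus in each block, and vary only the phases of those entries. Inner products can then be read off entry by entry, and the block sizes cancel before any sum is evaluated.

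Up to transposition and a fixed unitary factor, the resulting basis is that of \cite{CKP}; our contribution is the proof. The same argument gives the extension of Bakshi and Bhat. For the subfactor theorem we use an observation from \cite{BGGP} to avoid the Watatani index and commuting squares, on which the proof in \cite{CKP} relies.

\section{Main Result}

Throughout this section $A=\bigoplus_{i=1}^m M_{n_i}(\C)$ and $d=\dim A=\sum_i n_i^2$. The \emph{standard trace} of $A$ is $\tau(x)=\frac1d\sum_i n_i\tr(x_i)$. It is the normalized matrix trace when $A$ is represented as $\bigoplus_i I_{n_i}\otimes M_{n_i}(\C)\subseteq M_d(\C)$. Its inner product is a weighted sum over matrix entries:
\begin{equation}\label{ip}
\la x,y\ra=\tau(y^*x)=\frac1d\sum_{i=1}^m\ \sum_{a,b=0}^{n_i-1} n_i\,(x_i)_{ab}\,\overline{(y_i)_{ab}}.
\end{equation}

The main theorem of \cite{CKP} is the following.

\begin{theorem}\label{main}
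The algebra $A$ has a basis of unitaries that is orthonormal with respect to $\tau$.
\end{theorem}

Let $F=\bigoplus_i F_{n_i}$, where $F_n=n^{-1/2}\big(e^{2\pi\sqrt{-1}\,ab/n}\big)_{a,b=0}^{n-1}$ is the Fourier matrix. All that the proof requires of $F_n$ is that it is unitary and that its entries have modulus $n^{-1/2}$.

The blocks of $F$ have $d$ entries in total. Label them $0,1,\dots,d-1$, going down each column in turn, one block after another. For $|z|=1$, define $W(z)\in A$ by
\[
\textit{multiplying the entry of $F$ labelled $\ell$ by $z^\ell$.}
\]
For example, if $A=\C\oplus M_2(\C)$ then
\[
W(z)=(1)\oplus\frac1{\sqrt2}\begin{pmatrix} z& z^3\\ z^2&-z^4\end{pmatrix}.
\]
Theorem \ref{main} follows from this explicit version.

\begin{theorem}\label{explicit}
The $d$ elements $W(z)$ with $z^d=1$ are unitary and orthonormal.
\end{theorem}

\begin{proof}
The label of an entry is its row index $a$ plus the label at the top of its column. So $W(z)$ is obtained from $F$ by multiplying rows and columns by scalars of modulus one, and is therefore unitary. In \eqref{ip}, the weight $n_i$ cancels the squared modulus $1/n_i$ of each entry of $F_{n_i}$. Hence, for $d$th roots of unity $z$ and $w$,
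\[
\la W(z),W(w)\ra=\frac1d\sum_{\ell=0}^{d-1}(z\overline w)^\ell=\delta_{z,w}.\qedhere
\]
\end{proof}

\begin{remark}
This also gives the two-generator form of the result \cite[Theorem 2.2]{CKP}. Put $\omega=e^{2\pi\sqrt{-1}/d}$ and write $W(\omega^k)=R^kFC^k$, where the diagonal unitaries $R,C\in A$ hold the row and column factors for $z=\omega$. Since $F$ is symmetric,
\[
W(\omega^k)^{T}F^*=U^kV^k,\qquad\text{where } U=C,\quad V=FRF^*.
\]
Transposition and right multiplication by $F^*$ preserve both unitarity and the inner product. Thus $\{U^kV^k\}_{k=0}^{d-1}$ is an orthonormal basis of unitaries, and it is the one constructed in \cite{CKP}.
\end{remark}

We turn to the converse. It was proved for matrix traces in \cite[Theorem 2.4]{CKP} and for states in \cite[Proposition 3.1]{BB}. Both cases follow by computing the trace of one operator in two ways.

\begin{theorem}\label{converse}
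Let $\varphi$ be a faithful state on $A$. Then $A$ has a basis of unitaries orthonormal for $\varphi(y^*x)$ if and only if $\varphi=\tau$. In particular, $\bigoplus_i I_{k_i}\otimes M_{n_i}(\C)$ has such a basis for the normalized matrix trace if and only if $n_i/k_i$ does not depend on $i$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{main}. Conversely, let $u_1,\dots,u_d$ be such a basis and let $x\in A$. The operator $y\mapsto yx$ on $A$ multiplies each of the $n_i$ rows of block $i$ by $x_i$, so its trace is $d\,\tau(x)$. Computing this trace in the basis $\{u_k\}$ gives
\[
d\,\tau(x)=\sum_{k=1}^d\varphi(u_k^*u_kx)=d\,\varphi(x).
\]
Finally, the normalized matrix trace is the state proportional to $\sum_ik_i\tr(x_i)$, which equals $\tau$ exactly when $(k_i)$ is proportional to $(n_i)$.
\end{proof}

\begin{remark}
A change of labels gives \cite[Theorem B]{BB}. Let $B\subseteq A$ be a unital abelian $*$-subalgebra with minimal projections $q_1,\dots,q_r$, which we may take to be diagonal. The spectral condition of \cite{BB} says that $s=\dim Aq_j$ does not depend on $j$; then $rs=d$ and $\tau(q_j)=s/d$. For each $j$ separately, label the entries in the columns selected by $q_j$ by $0,\dots,s-1$, again going down each column in turn. The proof of Theorem \ref{explicit} shows that $W(z)$ is unitary and that
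\[
\la W(z)q_j,W(w)q_j\ra=\frac1d\sum_{\ell=0}^{s-1}(z\overline w)^\ell=\delta_{z,w}\,\tau(q_j)\qquad(z^s=w^s=1).
\]
So the $\tau$-preserving expectation $E_B(x)=\sum_j\tau(q_j)^{-1}\tau(xq_j)q_j$ satisfies $E_B(W(w)^*W(z))=\delta_{z,w}1$. The $d$ elements $W(z)q_j$ are nonzero and orthogonal, so they span $A$. Hence the $W(z)$ with $z^s=1$ form an orthonormal basis of unitaries for $A$ over $B$.
\end{remark}

\section{Application}

We now prove the subfactor theorem \cite[Theorem 3.1]{CKP}, after fixing notation. Let $N\subseteq M$ be $II_1$-factors, let $\tau_M$ be the trace of $M$, and let $E_N:M\to N$ be the normal $\tau_M$-preserving conditional expectation. The inclusion is \emph{regular} if the group $\mathcal N_M(N)=\{v\in\U(M): vNv^*=N\}$ generates $M$. A family $S\subseteq M$ is \emph{orthonormal} over $N$ if $E_N(w^*w')=\delta_{w,w'}1$ for $w,w'\in S$. A finite family $S$ is a \emph{Pimsner--Popa basis} \cite{PP} if $x=\sum_{w\in S}wE_N(w^*x)$ for all $x\in M$.

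We use two standard facts about inclusions of finite index \cite{Jon}. First, $N'\cap M$ is finite dimensional. Second, an orthonormal family has at most $[M:N]$ members. Indeed, the spaces $wL^2(N)$ are orthogonal right $N$-submodules of dimension one in $L^2(M)$, whose dimension is $[M:N]$.

Both ideas in the proof below come from earlier work. The transitivity argument in the first paragraph is that of Bakshi, Gupta, Guruprasad and Pal \cite[Section 2]{BGGP}, who use it to show that the summands of $N'\cap M$ have equal size; it identifies the trace as well. The use of cosets follows Bakshi and Gupta \cite{BG1,BG2}; see also \cite[Section 7]{CS}. We give all the details.

\begin{theorem}\label{subfactor}
If an inclusion $N\subseteq M$ of $II_1$-factors is regular and has finite index, then $\mathcal N_M(N)$ contains an orthonormal Pimsner--Popa basis for $M$ over $N$.
\end{theorem}

\begin{proof}
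Put $G=\mathcal N_M(N)$ and $A=N'\cap M$. Conjugation by $G$ preserves $A$ and permutes its $m$ minimal central projections. The sum over an orbit commutes with $G$, hence with the factor $M$, and so equals $1$. The summands of $A$ are therefore unitarily conjugate in $M$. They have a common size $n$, and every minimal projection of $A$ has trace $1/(mn)=n/\dim A$. Thus $\tau_M|_A$ is the standard trace, and Theorem \ref{main} gives an orthonormal basis $\{u_k\}$ of unitaries for $A$. For $a\in A$ the element $E_N(a)$ is central in $N$, so $E_N(a)=\tau_M(a)1$. Hence $\{u_k\}$ is orthonormal over $N$.

Next, $E_N$ vanishes on $G$ outside the subgroup $K=\U(A)\U(N)$. To see this, let $v\in G$ and suppose that $y=E_N(v)\ne0$. For $x\in N$, applying $E_N$ to $xv=v(v^*xv)$ gives $xy=yv^*xv$. So $a=yv^*$ lies in $A$, and $yy^*=aa^*\in N\cap A=\C1$. Write $yy^*=\lambda^2 1$ with $\lambda>0$. Since $M$ is finite, $y/\lambda$ and $a/\lambda$ are unitary, and $v=(a/\lambda)^*(y/\lambda)\in K$.

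Choose representatives $v_j$ of the left cosets of $K$ in $G$, and let $S=\{v_ju_k\}\subseteq G$. If $j\ne j'$ then $u_k^*v_j^*v_{j'}u_l\notin K$. The two preceding paragraphs therefore show that $S$ is orthonormal over $N$, and in particular finite. The normal linear map $x\mapsto\sum_{w\in S}wE_N(w^*x)$ fixes each $v_ju_kN$ pointwise, hence each coset $v_jK$, hence all of $G$. By regularity the span of $G$ is weak$^*$ dense in $M$, so this map is the identity.
\end{proof}

Here $A\cong\C^m\otimes M_n(\C)$, so the tensor product of the two classical bases in the introduction could also serve as $\{u_k\}$. We finish by recovering \cite[Corollary 3.3]{CKP}.

\begin{corollary}
For $II_1$-factors $N\subseteq M$ with $[M:N]<\infty$, regularity is equivalent to the existence of an orthonormal Pimsner--Popa basis inside $\mathcal N_M(N)$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{subfactor}. For the other, such a basis and $\U(N)$ together generate $M$, and both lie in $\mathcal N_M(N)$.
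\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} K.~C. Bakshi and B.~V.~R. Bhat, \emph{Unitary orthonormal bases of finite dimensional inclusions}, arXiv:2502.11821.

\bibitem{BG1} K.~C. Bakshi and V.~P. Gupta, \emph{On orthogonal systems, two-sided bases and regular subfactors}, New York J. Math. \textbf{26} (2020), 817--835.

\bibitem{BG2} K.~C. Bakshi and V.~P. Gupta, \emph{A few remarks on Pimsner--Popa bases and regular subfactors of depth 2}, arXiv:2102.01462.

\bibitem{BGGP} K.~C. Bakshi, V.~P. Gupta, Guruprasad and B. Pal, \emph{Regular diagonal subfactors}, arXiv:2607.13822.

\bibitem{CS} J. Cameron and R.~R. Smith, \emph{Bimodules in crossed products and regular inclusions of finite factors}, arXiv:1401.3355.

\bibitem{CKP} J. Crann, D.~W. Kribs and R. Pereira, \emph{Orthogonal unitary bases and a subfactor conjecture}, arXiv:2211.11732.

\bibitem{Jon} V.~F.~R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

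\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{Wer} R.~F. Werner, \emph{All teleportation and dense coding schemes}, J. Phys. A \textbf{34} (2001), 7081--7094.

\end{thebibliography}

\end{document}
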